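\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[The range of the colored Lefschetz property]
{The range of the colored Lefschetz property for balanced spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the Artinian reduction of the Stanley--Reisner ring of a balanced
simplicial $(d-1)$-sphere by its colored system of parameters, in characteristic
zero. Cook, Juhnke-Kubitzke, Murai and Nevo conjectured that, for a generic
linear form $w$, the map $\times w^j:A_k\to A_{k+j}$ is injective whenever
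$2k+j\le d$. We show that the true bound is $d/2$, up to an additive constant.
The map is injective for every balanced sphere if $2k+j\le\lceil d/2\rceil$.
For any $k,j\ge1$ with $2k+j\ge\lceil d/2\rceil+3$, it has a kernel for some
balanced sphere. In particular, the weak Lefschetz property always holds in
degrees below $\lceil d/4\rceil$, and it can fail in each degree strictly
between $\lceil d/4\rceil$ and $d/2$. We also find the exact range of
injectivity on the components of the color grading, and obtain inequalities for
flag $h$-vectors.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\FF$ is a field of characteristic zero. A standard graded Artinian
Gorenstein $\FF$-algebra $A=A_0\oplus\cdots\oplus A_d$ has the \emph{strong
Lefschetz property} (SLP) if some linear form $w$ makes the map
\[
\times w^j:A_k\longrightarrow A_{k+j}
\]
injective whenever $2k+j\le d$. Asking this only for $j=1$ gives the \emph{weak
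Lefschetz property} (WLP). Generic Artinian reductions of Stanley--Reisner rings
of simplicial spheres have the SLP \cite{Ad,PP,KX}, and this proves the
$g$-conjecture. Much less is known when the system of parameters is dictated by
the combinatorics of the sphere. This paper treats the basic case of such a
system, the one that comes from a coloring.

A $(d-1)$-dimensional simplicial complex $\Delta$ on the vertex set $V$ is
\emph{balanced} if it has a coloring $\kappa:V\to[d]=\{1,\dots,d\}$ that is
injective on each face. Stanley \cite{St1} showed that the forms
$\theta_c=\sum_{\kappa(v)=c}x_v$ are then a system of parameters for the
Stanley--Reisner ring $\FF[\Delta]$. We call
\[
A(\Delta)=\FF[\Delta]/(\theta_1,\dots,\theta_d)
\]
the \emph{colored reduction} of $\Delta$.

Cook, Juhnke-Kubitzke, Murai and Nevo proved that $A(\Delta)$ has the SLP for
every balanced $2$-sphere. They conjectured the same for balanced spheres, or at
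least balanced polytopes, of any dimension \cite[Conjecture 1.3]{CJMN}; see also
\cite[Section 4]{JMR}. Oba \cite{Ob1} used rigidity theory to prove that
$\times w:A_1\to A_2$ is injective for $d\ge4$. He also proved a multigraded
Lefschetz theorem for $\mathbf a$-balanced spheres \cite{Ob2}, but for the
colored reduction that theorem concerns only the map $A_0\to A_d$. These results
give no information on $A_k$ for $k\ge2$.

Our first main result proves the conjectured injectivity in half of the
conjectured range, in every dimension.

\begin{theorem}\label{thm:pos}
Let $\Delta$ be a balanced simplicial $(d-1)$-sphere, let $A=A(\Delta)$, and let
$w$ be a generic linear form. Then $\times w^j:A_k\to A_{k+j}$ is injective
whenever $2k+j\le\lceil d/2\rceil$.
\end{theorem}

The second main result says that the factor $1/2$ belongs to the problem and not
to the proof.

\begin{theorem}\label{thm:neg}
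Let $k,j\ge1$ and $2k+j\le d$. Assume that $2k+j\ge\lceil d/2\rceil+3$, or that
$k=1$ and $j\ge\lceil d/2\rceil$. Then there is a balanced simplicial
$(d-1)$-sphere $\Delta$ such that
$\times w^j:A(\Delta)_k\to A(\Delta)_{k+j}$ has a nonzero kernel for every
linear form $w$.
\end{theorem}

Thus the conjecture is false for spheres as soon as $d\ge4$. For $j=1$, the two
theorems decide every degree but one.

\begin{corollary}\label{cor:wlp}
Let $1\le k<d/2$, and let $w$ be generic. If $k<\lceil d/4\rceil$, then
$\times w:A_k\to A_{k+1}$ is injective for all balanced simplicial
$(d-1)$-spheres. If $k>\lceil d/4\rceil$, then it is not injective for some
balanced simplicial $(d-1)$-sphere.
\end{corollary}

Theorem \ref{thm:pos} comes from a finer statement, which holds up to the middle
degree. The coloring gives a decomposition $A=\bigoplus_{S\subseteq[d]}A_S$, and
it splits a linear form as $w=w_1+\cdots+w_d$ with $w_c\in A_{\{c\}}$. Put
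$w_R=\prod_{c\in R}w_c$ for $R\subseteq[d]$.

\begin{theorem}\label{thm:fine}
Let $\Delta$, $A$ and $w$ be as in Theorem \ref{thm:pos}, and let
$0\ne u\in A_S$.
\begin{itemize}
\item[(i)] At most $|S|$ colors $c\notin S$ satisfy $w_cu=0$.
\item[(ii)] If $|S|+j\le\lceil d/2\rceil$, then $w_Ru\ne0$ for some set
$R\subseteq[d]\setminus S$ of size $j$. Equivalently, $w^ju\ne0$.
\end{itemize}
\end{theorem}

Both bounds are sharp (Example \ref{ex:sharp}). Since $\dim_\FF A_S$ is the flag
$h$-number $h_S$, our results imply inequalities for flag $h$-vectors (Corollary
\ref{cor:flag}). These complement the balanced generalized lower bound
inequalities of \cite{JM} and their refinement in \cite{Ob2}. Theorems
\ref{thm:pos} and \ref{thm:fine} are proved for all homology spheres over
$\FF_2$.

The proof of Theorem \ref{thm:fine} rests on the characteristic two method of
Papadakis and Petrotou \cite{PP}, in the form given by Karu and Xiao \cite{KX}.
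The method studies squares, so it cannot be applied to $A$ itself: in
characteristic two, every element of $A$ of positive degree has square zero. We
therefore add forms $w_c$ to parameters $\theta_a$ of other colors. This does
not change the quotient that we need to control, and it produces enough nonzero
squares. In dual form, Theorem \ref{thm:fine}(i) is a stress-freeness statement
of the kind conjectured by Kalai, Nevo and Novik for embeddable balanced
complexes \cite{KNN}. A connection between the characteristic two method and
their work is announced in a footnote of \cite{Ob2}.

Our results do not decide the maps with
$\lceil d/2\rceil<2k+j\le\lceil d/2\rceil+2$ in general. In degree
$k=\lceil d/4\rceil$ both outcomes occur: injectivity holds for $d=3,4$ by
\cite{CJMN,Ob1}, and it fails for $d=5$ by Example \ref{ex:five}. Also, we do not
know whether the spheres of Theorem \ref{thm:neg} can be chosen polytopal.

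\begin{question}
For which $d$ is $\times w:A_k\to A_{k+1}$ injective in degree
$k=\lceil d/4\rceil$ for all balanced $(d-1)$-spheres? Is the constant $1/4$ in
Corollary \ref{cor:wlp} optimal for balanced polytopes?
\end{question}

Section \ref{sec:prel} collects the algebraic and topological tools. Theorems
\ref{thm:fine} and \ref{thm:pos} are proved in Section \ref{sec:pos}. Section
\ref{sec:neg} constructs the spheres of Theorem \ref{thm:neg}.

\section{Preliminaries}\label{sec:prel}

We follow \cite{St2} for Stanley--Reisner rings, and write
$x_F=\prod_{v\in F}x_v$ for a face $F$.

\subsection{Colored reductions}
A \emph{simplicial sphere} is a simplicial complex homeomorphic to a sphere. A
$(d-1)$-dimensional complex $\Delta$ is a \emph{homology sphere} over a field
$K$ if the link of each face $F$, including the empty face, has the $K$-homology
of a $(d-1-|F|)$-sphere. In that case the quotient of $K[\Delta]$ by any linear
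system of parameters (l.s.o.p.) is Gorenstein with socle in degree $d$
\cite[Chapter II]{St2}. A homology sphere over $\FF_2$ is also one over $\FF$
\cite[Lemma 2.1]{KX}.

Let $\Delta$ be a balanced homology $(d-1)$-sphere over $\FF_2$, and let
$A=A(\Delta)$. Grade $\FF[\Delta]$ by giving $x_v$ the $\kappa(v)$th unit vector
of $\ZZ^d$ as its degree, and identify subsets of $[d]$ with their indicator
vectors. Then $\FF[\Delta]_S$ has the basis
$\{x_F:F\in\Delta,\ \kappa(F)=S\}$. Since $x_v^2=x_v\theta_{\kappa(v)}$ in
$\FF[\Delta]$, any product of two variables of the same color vanishes in $A$.
Hence $A=\bigoplus_{S\subseteq[d]}A_S$, and every linear form $w$ satisfies
\begin{equation}\label{eq:power}
w_c^2=0,\qquad w^j=j!\sum_{|R|=j}w_R .
\end{equation}
The dimension of $A_S$ is the flag $h$-number $h_S(\Delta)$ \cite{St1}. By the
Gorenstein property, multiplication
\begin{equation}\label{eq:dual}
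A_S\times A_{[d]\setminus S}\longrightarrow A_{[d]}\cong\FF
\end{equation}
is a perfect pairing. For a join, with disjoint sets of colors on the two
factors, we have $A(\Delta_1*\Delta_2)=A(\Delta_1)\otimes A(\Delta_2)$.

A statement holds for \emph{generic} $w$ if it holds on a nonempty Zariski open
set of linear forms. Injectivity of $\times w^j$ is an open condition. So if it
fails for generic $w$, then it fails for every $w$.

\subsection{The degree map in characteristic two}
Let $\Delta$ be a homology $(d-1)$-sphere over $\FF_2$ with vertex set $V$. Fix a
set $Z\subseteq[d]\times V$ and a field $K$ containing algebraically independent
elements $a_{i,v}$ over $\FF_2$, one for each $(i,v)\in Z$. Assume that the forms
\[
\eta_i=\sum_{v:\,(i,v)\in Z}a_{i,v}x_v\qquad(i\in[d])
\]
are an l.s.o.p.\ for $K[\Delta]$. Equivalently, the coefficient matrix restricted
to any facet $F$ has nonzero determinant $[F]$ \cite[III, Lemma 2.4]{St2}. The
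\emph{degree map} is the isomorphism
$\deg:(K[\Delta]/(\eta_1,\dots,\eta_d))_d\to K$ with $\deg(x_F)=1/[F]$ for all
facets $F$. Its values on monomials lie in $\FF_2(a_{i,v}:(i,v)\in Z)$.

The next identity was conjectured in \cite{PP} and proved in
\cite[Theorem 4.1]{KX} for $Z=[d]\times V$. It is specialized to smaller sets $Z$
in \cite{Ob2,LS}, and we recall why this is allowed.

\begin{theorem}[Karu--Xiao]\label{thm:KX}
Let $v_1,\dots,v_d$ be vertices, not necessarily distinct, with $(i,v_i)\in Z$.
Let $\mu$ and $\nu$ be monomials of degree $d$ with
$x_{v_1}\cdots x_{v_d}\,\mu=\nu^2$. Then
\[
\frac{\partial}{\partial a_{1,v_1}}\cdots\frac{\partial}{\partial a_{d,v_d}}
\deg(\mu)=\deg(\nu)^2 .
\]
\end{theorem}

\begin{proof}[Reduction to $Z={[d]}\times V$]
For fully generic parameters, Brion's formula \cite[Section 2]{KX} reads
\[
\deg(f)=\sum_{F\text{ facet}}\frac{f(X_F)}{[F]\prod_{v\in F}X_{F,v}} .
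\]
Here $z_1,\dots,z_d$ are auxiliary variables, $X_F$ is the unique vector
supported on $F$ with $\eta_i(X_F)=z_i$ for all $i$, and the sum does not depend
on the $z_i$. Now set $a_{i,v}=0$ for $(i,v)\notin Z$. Each $[F]$ stays nonzero,
so each $X_{F,v}$ with $v\in F$ becomes a nonzero linear form in the $z_i$. The
formula therefore specializes, and it gives the degree map for $Z$. The
specialization commutes with the derivatives in the remaining variables.
\end{proof}

\subsection{Extending triangulations and colorings}
Two results let us complete a colored complex to a balanced sphere. The first is
the main theorem of \cite{AP}.

\begin{theorem}[Adiprasito--Pat\'akov\'a]\label{thm:AP}
If a finite simplicial complex $\Gamma$ embeds piecewise linearly in a closed PL
manifold $M$, then some triangulation of $M$ contains $\Gamma$ as a subcomplex.
\end{theorem}

The second is a form of a coloring extension theorem of Izmestiev, Klee and
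Novik \cite{IKN}. We include a proof.

\begin{lemma}\label{lem:color}
Let $\Gamma$ be a subcomplex of a simplicial $(d-1)$-sphere, and let $\kappa$ be
a proper coloring of $\Gamma$ with colors in $[d]$. Then $\Gamma$ is a subcomplex
of a balanced simplicial $(d-1)$-sphere whose coloring extends $\kappa$.
\end{lemma}

\begin{proof}
We use only stellar subdivisions of edges outside $\Gamma$, so $\Gamma$ remains a
subcomplex. First subdivide every edge that joins two vertices of $\Gamma$ and is
not in $\Gamma$. Then give color $1$ to all vertices outside $\Gamma$. In any
facet, the vertices of color greater than $1$ have distinct colors. Therefore
\begin{itemize}
\item[$(*)$] for each $c\in[d]$, every facet has at least $c$ vertices of color
at most $c$.
\end{itemize}

For $c=1,\dots,d-1$ in turn, subdivide every edge with both ends of color $c$,
and give each new vertex the color $c+1$. Such a step removes one monochromatic
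edge of color $c$ and creates none of color at most $c$. It also preserves $(*)$.
Indeed, a facet through the edge has at least $(c-1)+2$ vertices of color at most
$c$, and each facet replacing it trades one vertex of color $c$ for one of color
$c+1$.

At the end there is no monochromatic edge of color less than $d$. By $(*)$ for
$c=d-1$, there is none of color $d$ either.
\end{proof}

\section{Lefschetz properties of balanced spheres}\label{sec:pos}

In this section $\Delta$ is a balanced homology $(d-1)$-sphere over $\FF_2$ with
$d\ge2$, and $A=A(\Delta)$. The case $d=1$ of our statements is trivial.

We begin in characteristic two. Let $K=\FF_2(s_v,t_v:v\in V)$ be a field of
rational functions, and put
\[
\sigma_c=\sum_{\kappa(v)=c}s_vx_v,\qquad
\tau_c=\sum_{\kappa(v)=c}t_vx_v\qquad(c\in[d]).
\]
The following lemma is the heart of the argument.

\begin{lemma}\label{lem:key}
Let $S,C\subseteq[d]$ be disjoint with $|C|=|S|+1$, and let $T=[d]\setminus S$.
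Then the ideal
\[
J=(\sigma_1,\dots,\sigma_d)+(\tau_c:c\in C)\subseteq K[\Delta]
\]
contains $x_F$ for every face $F$ with $\kappa(F)=T$.
\end{lemma}

\begin{proof}
Let $k=|S|$. Choose $c_0\in C$ and a bijection
$\iota:S\to C\setminus\{c_0\}$. Define
\[
\eta_a=\sigma_a+\tau_{\iota(a)}\quad(a\in S),\qquad
\eta_c=\sigma_c\quad(c\in T).
\]
Order the colors so that $S$ comes first. On each facet, the coefficient matrix
of these forms is then triangular with diagonal entries $s_v$. So they are an
l.s.o.p., and $A'=K[\Delta]/(\eta_1,\dots,\eta_d)$ is Gorenstein with socle in
degree $d$. The nonzero coefficients of the $\eta_i$ are distinct indeterminates,
so Theorem \ref{thm:KX} applies to the degree map of $A'$. Note that
\[
K[\Delta]/J=A'/(\tau_c:c\in C).
\]

Suppose that $x_F\notin J$, where $F=\{v_c:c\in T\}$ and $\kappa(v_c)=c$. Then
some linear functional on $A'_{d-k}$ vanishes on $\tau_{c_0}A'_{d-k-1}$ and does
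not vanish on $x_F$. By duality in $A'$, there is $u\in A'_k$ with
\[
\tau_{c_0}u=0\qquad\text{and}\qquad\deg(ux_F)\ne0 .
\]
Write $u=\sum_\mu u_\mu\mu$, a sum over monomials $\mu$ of degree $k$ with
$u_\mu\in K$. Let $H=\{v_c:c\in T\setminus C\}$, so that $|H|=d-2k-1$. Since the
characteristic is two,
\begin{equation}\label{eq:zero}
0=\deg(u^2\tau_{c_0}x_H)
=\sum_\mu u_\mu^2\sum_{\kappa(v)=c_0}t_v\deg(\mu^2x_vx_H).
\end{equation}

Every derivation of $K$ kills the squares $u_\mu^2$. The variables $t_v$ with
$\kappa(v)=c_0$ do not occur in the $\eta_i$, so they do not occur in the degrees
of monomials. Differentiating \eqref{eq:zero} with respect to $t_{v_{c_0}}$
therefore gives
\[
0=\sum_\mu u_\mu^2\deg(\mu^2x_{v_{c_0}}x_H).
\]
Now apply the operator
\[
\prod_{a\in S}\frac{\partial}{\partial t_{v_{\iota(a)}}}
\prod_{c\in T}\frac{\partial}{\partial s_{v_c}} .
\]
It differentiates with respect to exactly one coefficient of each $\eta_i$, and
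the corresponding variables satisfy
\[
\Big(\prod_{a\in S}x_{v_{\iota(a)}}\prod_{c\in T}x_{v_c}\Big)
\cdot\mu^2x_{v_{c_0}}x_H=(\mu x_F)^2 .
\]
Theorem \ref{thm:KX} yields
\[
0=\sum_\mu u_\mu^2\deg(\mu x_F)^2=\deg(ux_F)^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
Let $S,C,T$ be as in Lemma \ref{lem:key}. The ideal $J$ is homogeneous for the
color grading, so the lemma says that
\[
K[\Delta]_T=\sum_{c\in T}\sigma_cK[\Delta]_{T\setminus\{c\}}
+\sum_{c\in C}\tau_cK[\Delta]_{T\setminus\{c\}} .
\]
The substitution $x_v\mapsto x_v/s_v$ turns $\sigma_c$ into $\theta_c$, and it
replaces the coefficients $t_v$ by the algebraically independent elements
$t_v/s_v$. So the equality remains true with $\theta_c$ in place of $\sigma_c$.

In the monomial bases, this equality says that a matrix with entries in
$\{0,1\}\cup\{t_v:v\in V\}$ has full row rank in characteristic two. One of its
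maximal minors is thus a nonzero element of $\ZZ[t_v:v\in V]$. It follows that,
for a generic linear form $w$ over $\FF$,
\begin{equation}\label{eq:span}
A_T=\sum_{c\in C}w_cA_{T\setminus\{c\}} .
\end{equation}
There are finitely many pairs $(S,C)$, so a generic $w$ works for all of them.

If $u\in A_S$ is killed by $w_c$ for all $c\in C$, then $uA_T=0$ by
\eqref{eq:span}, and $u=0$ by \eqref{eq:dual}. This proves (i).

If $|S|<d/2$, then more than $|S|$ colors lie outside $S$. By (i), one of them
gives a nonzero element $w_cu\in A_{S\cup\{c\}}$. We can repeat this step until
the degree reaches $\lceil d/2\rceil$, which proves the first assertion of (ii).
The elements $w_Ru$ with $R\cap S=\emptyset$ lie in distinct components of $A$,
and all other $w_Ru$ vanish. So the equivalence with $w^ju\ne0$ follows from
\eqref{eq:power}.
\end{proof}

For a general element of $A_k$, the contributions of different color components
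may cancel. We rule this out by mapping $A$ to the algebras
\[
B(T)=\FF[y_c:c\in T]/(y_c^2:c\in T)\qquad(T\subseteq[d]).
\]
These have the SLP, with Lefschetz element $y=\sum_{c\in T}y_c$; see
\cite{St3}. The factor $1/2$ in Theorem \ref{thm:pos} arises because Theorem
\ref{thm:fine} provides sets $T$ of size only $\lceil d/2\rceil$.

\begin{lemma}\label{lem:map}
Let $T\subseteq[d]$, and let $\varphi$ be a linear functional on $A_T$. For
$u=\sum_Su_S\in A$ with $u_S\in A_S$, put
\[
\Phi(u)=\sum_{S\subseteq T}\varphi(w_{T\setminus S}\,u_S)\prod_{c\in S}y_c\in B(T).
\]
Then $\Phi$ preserves degrees, and $\Phi(wu)=y\,\Phi(u)$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, we may assume that $u\in A_S$. If
$S\not\subseteq T$, both sides vanish. Otherwise $\Phi(w_cu)=0$ unless
$c\in T\setminus S$. For such $c$ we have
$w_{T\setminus(S\cup\{c\})}w_c=w_{T\setminus S}$, and hence
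$\Phi(w_cu)=y_c\Phi(u)$. Summing over $c$, and using $y_c\Phi(u)=0$ for $c\in S$,
gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $0\ne u\in A_k$, and choose $S$ with $u_S\ne0$. Since
$2k+j\le\lceil d/2\rceil$, Theorem \ref{thm:fine}(ii) gives a set $T\supseteq S$
with $|T|=2k+j$ and $w_{T\setminus S}u_S\ne0$. Choose a functional $\varphi$ on
$A_T$ that does not vanish on this element. Then $\Phi(u)$ is a nonzero element
of $B(T)_k$. As $|T|=2k+j$, the map $\times y^j:B(T)_k\to B(T)_{k+j}$ is
bijective. By Lemma \ref{lem:map},
\[
\Phi(w^ju)=y^j\Phi(u)\ne0 ,
\]
so $w^ju\ne0$.
\end{proof}

Comparing dimensions gives the following inequalities.

\begin{corollary}\label{cor:flag}
Let $\Delta$ be a balanced homology $(d-1)$-sphere over $\FF_2$.
\begin{itemize}
\item[(i)] If $S,C\subseteq[d]$ are disjoint and $|C|>|S|$, then
\[
h_S(\Delta)\le\sum_{c\in C}h_{S\cup\{c\}}(\Delta).
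\]
\item[(ii)] Let $\mathcal S$ be a family of $k$-subsets of $[d]$ with
$k<\lceil d/4\rceil$, and let $\mathcal T$ consist of the $(k+1)$-subsets that
contain a member of $\mathcal S$. Then
\[
\sum_{S\in\mathcal S}h_S(\Delta)\le\sum_{T\in\mathcal T}h_T(\Delta).
\]
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:fine}(i), the map $u\mapsto(w_cu)_{c\in C}$ is injective on
$A_S$. In (ii) we have $2k+1\le\lceil d/2\rceil$. So by Theorem \ref{thm:pos},
multiplication by $w$ embeds $\bigoplus_{S\in\mathcal S}A_S$ in
$\bigoplus_{T\in\mathcal T}A_T$.
\end{proof}

\section{Spheres on which the Lefschetz property fails}\label{sec:neg}

We first construct spheres with a class of degree one that is killed as early as
Theorem \ref{thm:fine}(ii) allows. Joins of two such spheres then prove Theorem
\ref{thm:neg}.

Fix $m\ge2$, put $n=2m-1$, and choose a prime
\[
N>2^{m-1}\binom nm .
\]
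In particular, $1,\dots,n$ are distinct modulo $N$. Consider the vertices
$(c,a,\pm)$ with $c\in[n]$ and $a\in\ZZ/N$, and give $(c,a,\pm)$ the color $c$.
Let $\mathcal P$ be the set of the $N^m$ polynomials over $\ZZ/N$ of degree less
than $m$. For $f\in\mathcal P$, let $O_f$ be the boundary complex of the
$n$-dimensional crosspolytope whose antipodal pairs are $(c,f(c),\pm)$ for
$c\in[n]$. Define
\[
\Gamma=\bigcup_{f\in\mathcal P}O_f .
\]
Distinct members of $\mathcal P$ agree in at most $m-1$ points. Hence a face of
$\Gamma$ with at least $m$ vertices belongs to only one $O_f$.

The complex $\Gamma$ has dimension $n-1$. Even so, it embeds in $\RR^n$, because
each $O_f$ can be shrunk towards a cone of dimension $m-1$.

\begin{lemma}\label{lem:embed}
The complex $\Gamma$ embeds piecewise linearly in $\RR^n$.
\end{lemma}

\begin{proof}
Place each vertex $v=(c,a,\pm)$ at a point $p(v)$ close to $\pm e_c$, where $e_c$
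is the $c$th unit vector. For each $f\in\mathcal P$, choose a point $o_f$ close
to the origin. We can arrange that any $n+1=2m$ of all these points are affinely
independent. We can also arrange that each $Q_f=\conv p(V(O_f))$ is a polytope
with boundary complex $O_f$ and with $o_f$ in its interior.

Let $\Gamma'$ be obtained from $\Gamma$ by stellar subdivisions at all faces $G$
with $|G|\ge m$, in order of decreasing size, and call the new vertices $b_G$.
The faces of the induced subdivision $O_f'$ of $O_f$ are the sets
\begin{equation}\label{eq:faces}
E\cup\{b_{G_1},\dots,b_{G_r}\},\qquad
E\subset G_1\subset\cdots\subset G_r,\quad |E|<m\le|G_1| ,
\end{equation}
where $E$ and the $G_i$ are faces of $O_f$ and $r\ge0$. For $\varepsilon>0$ and
$G\in O_f$ with $|G|\ge m$, put
\[
p(b_G)=(1-\varepsilon)\,o_f+\frac{\varepsilon}{|G|}\sum_{v\in G}p(v),
\]
and extend $p$ linearly over the faces of $\Gamma'$.

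The map $p$ is injective on each $O_f'$. Indeed, radial projection from $o_f$
carries the images of its faces homeomorphically onto the corresponding faces of
a subdivision of $\partial Q_f$.

Now take a face of $O_f'$ and a face of $O_g'$ with $f\ne g$. Let $E$ and $E'$ be
their sets of old vertices, as in \eqref{eq:faces}. The set
$p(E\cup E')\cup\{o_f,o_g\}$ has at most $2m$ points, so it is affinely
independent. Hence there is an affine function $\lambda$ with
\[
\lambda=\begin{cases}
\phantom{-}1&\text{on }p(E\setminus E')\cup\{o_f\},\\
\phantom{-}0&\text{on }p(E\cap E'),\\
-1&\text{on }p(E'\setminus E)\cup\{o_g\}.
\end{cases}
\]
For small $\varepsilon$, the function $\lambda$ is positive at the new vertices
of $O_f'$ and negative at those of $O_g'$. The images of the two faces then meet
exactly in $\conv p(E\cap E')$, which is the image of their common face. There
are finitely many pairs of faces, so $p$ is an embedding for small
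$\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:block}
For every $d\ge2$ there are a balanced simplicial $(d-1)$-sphere $\Sigma_d$ and a
color $c$ with the following property. For every linear form $w$, some nonzero
$u\in A(\Sigma_d)_{\{c\}}$ satisfies $w^{\lceil d/2\rceil}u=0$.
\end{lemma}

\begin{proof}
Let $\Sigma_2$ be a hexagon. Multiplication by $w$ maps the two-dimensional space
$A_{\{2\}}$ to the one-dimensional space $A_{\{1,2\}}$, so it has a kernel.

Next let $d=2m=n+1$ with $m\ge2$. By Lemma \ref{lem:embed}, Theorem \ref{thm:AP}
and Lemma \ref{lem:color}, there is a balanced simplicial $(d-1)$-sphere
$\Sigma_d$ that contains $\Gamma$ and whose coloring extends that of $\Gamma$.
Write $A=A(\Sigma_d)$.

For $f\in\mathcal P$, define a linear functional $\varphi_f$ on
$\FF[\Sigma_d]_{[n]}$ as follows. If $F$ is a facet of $O_f$, let
$\varphi_f(x_F)$ be the product of the signs of its vertices. Otherwise let
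$\varphi_f(x_F)=0$. Each ridge of $O_f$ lies in two facets of $O_f$, and they
have opposite signs. So $\varphi_f$ vanishes on the multiples of the $\theta_c$
and descends to $A_{[n]}$. The $N^m$ functionals $\varphi_f$ are linearly
independent, because distinct complexes $O_f$ have no common facet.

We look for a nonzero linear combination $\varphi$ of the $\varphi_f$ such that
\begin{equation}\label{eq:conds}
\varphi(w_Rx_G)=0
\end{equation}
for all $R\subseteq[n]$ with $|R|=m$ and all faces $G$ with
$\kappa(G)=[n]\setminus R$. This is automatic if $G\notin\Gamma$. Since
$|G|=m-1$, and $\Gamma$ has $2N$ vertices of each color, the number of remaining
conditions is at most
\[
\binom nm(2N)^{m-1}<N^m .
\]
Thus $\varphi$ exists.

By \eqref{eq:dual}, the functional $\varphi$ is given by pairing with a nonzero
element $u\in A_{\{d\}}$. By \eqref{eq:conds} and \eqref{eq:dual}, we have
$w_Ru=0$ for all $R\subseteq[n]$ of size $m$. Also $w_du=0$. So $w^mu=0$ by
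\eqref{eq:power}.

Finally, for $d=2m+1$ with $m\ge1$, let $\Sigma_d$ be the suspension of
$\Sigma_{d-1}$. Write $w=w'+w_d$, and take $u\in A(\Sigma_{d-1})$ as above, with
$(w')^mu=0$. Since $w_d^2=0$, we get $w^{m+1}(u\otimes1)=0$.
\end{proof}

For generic $w$, Theorem \ref{thm:fine}(ii) shows that the element $u$ of Lemma
\ref{lem:block} satisfies $w^{\lceil d/2\rceil-1}u\ne0$. Hence the module
$\FF[w]u$ has Hilbert series
\begin{equation}\label{eq:string}
t+t^2+\cdots+t^{\lceil d/2\rceil}.
\end{equation}
Its center lies near degree $d/4$. The tensor product of two such modules is
again centered near a quarter of the total socle degree, and its Hilbert function
starts to fall right after its center. Tensor products were used in a related
way, in positive characteristic, by Larson and Stapledon \cite{LS}.

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Put $m=\lceil d/2\rceil$. If $k=1$, then $j\ge m$, and we take
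$\Delta=\Sigma_d$.

Assume that $k\ge2$ and $m+3\le2k+j\le d$. Put $p=\lfloor m/2\rfloor$ and
$q=\lceil m/2\rceil$. Then $p\ge1$, $d-2p\ge3$ and $\lceil(d-2p)/2\rceil=q$. Let
\[
\Delta=\Sigma_{2p}*\Sigma_{d-2p},
\]
which is a balanced simplicial $(d-1)$-sphere. It suffices to consider a generic
linear form $w=w'+w''$, where $w'$ and $w''$ are its parts on the two factors.
Let $u'$ and $u''$ be the elements given by Lemma \ref{lem:block}. The graded
subspace
\[
U=\FF[w']u'\otimes\FF[w'']u''\subseteq A(\Delta)
\]
is stable under multiplication by $w$. By \eqref{eq:string}, its Hilbert series
is $(t+\cdots+t^p)(t+\cdots+t^q)$. Since $p+q=m$ and $q-p\le1$, this means that
\[
\dim_\FF U_i=\max\bigl(0,\ \min(i-1,\ m+1-i)\bigr).
\]
As $2\le k<m$, we have $\dim_\FF U_k=\min(k-1,m+1-k)>0$. Both $k-1$ and $m+1-k$
exceed $m+1-k-j$, the first because $2k+j\ge m+3$. Therefore
$\dim_\FF U_k>\dim_\FF U_{k+j}$, and $\times w^j$ has a nonzero kernel on $U_k$.
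\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wlp}]
Let $m=\lceil d/2\rceil$, so that $\lceil d/4\rceil=\lceil m/2\rceil$. If
$k<\lceil m/2\rceil$, then $2k+1\le m$, and Theorem \ref{thm:pos} applies. If
$k>\lceil m/2\rceil$, then $m+3\le2k+1\le d$, and Theorem \ref{thm:neg} applies.
\end{proof}

\begin{example}\label{ex:sharp}
The bounds in Theorem \ref{thm:fine} cannot be improved.

For (i), let $2k\le d$, and take the join of $k$ hexagons and $d-2k$ copies of
the $0$-sphere. The product of the $k$ elements provided by Lemma \ref{lem:block}
for the hexagons is a nonzero element of some $A_S$ with $|S|=k$. It is killed by
$w_c$ for the $k$ other colors of the hexagons.

For (ii), let $m=\lceil d/2\rceil$ and $1\le k\le m$, and take $u$ on $\Sigma_d$
as in Lemma \ref{lem:block}, with $w$ generic. Every product $w_R$ with $|R|=m$
kills $u$, while $w_{R'}u\ne0$ for some $R'$ with $|R'|=k-1$. The element
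$w_{R'}u$ lies in some $A_S$ with $|S|=k$, and it is killed by $w^{m-k+1}$.
\end{example}

\begin{example}\label{ex:five}
Let $\Delta$ be the suspension of $\Sigma_4$, so that $d=5$, and let $w=w'+w_5$
be generic. With $u$ as in Lemma \ref{lem:block}, the $w$-stable subspace
$\FF[w']u\otimes\FF[w_5]$ of $A(\Delta)$ has Hilbert series
$(t+t^2)(1+t)=t+2t^2+t^3$. So $\times w:A_2\to A_3$ is not injective.

Together with Corollary \ref{cor:wlp}, this shows that the colored reduction of a
balanced $(d-1)$-sphere can fail the WLP for $d=5$ and for every $d\ge7$. It has
the WLP for $d\le4$ by \cite{CJMN,Ob1}. The case $d=6$ remains open.
\end{example}

\end{document}
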